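\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\ot}{\otimes}
\newcommand{\odots}{\otimes\dots\otimes}
\newcommand{\Per}{\mathbf{S}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf An elementary computation of Hopf cyclic cohomology in codimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Connes--Moscovici and
Moscovici--Rangipour that determine the periodic Hopf cyclic cohomology of the
Hopf algebra $\Hc_1$, of its Schwarzian quotient, of the extended
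Connes--Kreimer Hopf algebra, and of their cyclic coverings. One argument covers
the whole family, and produces the explicit generators.

The proof has two parts. A pair of short exact sequences gives the Hochschild
cohomology in weight $1$, and in every other weight a one-term formula writes
each cyclic cocycle as a $B$-boundary.
\end{abstract}

\section*{Introduction}

Hopf cyclic cohomology originates in the work of Connes and Moscovici
\cite{cm2} on the transverse index theorem. They attached a Hopf algebra
$\Hc_n$ to foliations of codimension $n$, and identified its periodic cyclic
cohomology with the Gelfand--Fuks cohomology of formal vector fields. For $n=1$
the answer is two-dimensional, with the Godbillon--Vey class and the transverse
fundamental class as a basis.

\medskip

Moscovici and Rangipour \cite{mr} found a proof for $\Hc_1$ that stays within
Hopf cyclic theory. They extended the result to the Schwarzian quotient
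$\Hc_{1s}$, to the extended Connes--Kreimer algebra $\Hc_{CK}$, and to cyclic
coverings. A Cartan homotopy formula reduces their calculation to weight $1$.
That part is then computed by bicrossed product decompositions, an
Eilenberg--Zilber theorem, spectral sequences, and the known coalgebra
cohomology of enveloping algebras. The simplest later treatment known to us is
that of Kaygun and S\"utl\"u \cite[\S 4.1]{ks}, for $\Hc_1$ and $\Hc_{1s}$. It
replaces the bicrossed product by the spectral sequence of a coflat coalgebra
coextension, and it takes the Cartan formula from \cite{mr}.

\medskip

In this paper we recover all these computations from a single statement,
Theorem~\ref{main}. We keep the plan of \cite{mr}, which is to treat weight $1$
separately from the other weights, but we use none of the devices just listed.
Beyond the definitions of the Hopf algebras and of their cocyclic modules, we
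quote only the Poincar\'e--Birkhoff--Witt theorem and Connes' exact sequence.
The general results of \cite{mr} on bicocyclic modules and on homotopies with
arbitrary coefficients are not needed, and we do not reprove them.

\medskip

The first step (Proposition~\ref{hoch}) is to vary the coefficients of the
Hochschild complex. With coefficients in the Hopf algebra itself, the complex is
contracted by the counit. Two short exact sequences lead from there to the
desired coefficients, and reduce the weight $1$ calculation to the kernel and
cokernel of a $2\times2$ Jordan block.

The second step (Proposition~\ref{contraction}) is the identity
\[
B(\varphi\ot\gamma Y)=(-1)^n(1-w)\,\varphi
\]
for a cyclic $n$-cocycle $\varphi$ of weight $w$. Here $Y$ is the grading element
and $\gamma$ is the group-like element of the modular pair. The idea behind it
is classical. The cochain $\varphi\ot\gamma Y$ is, up to sign, the contraction
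$e_D\varphi$ of \cite[\S 3]{mr}, which descends from Rinehart \cite{ri} and
Goodwillie \cite{go}. Killing the variation of a cyclic cocycle by writing it as
a $B$-boundary is Connes' method for proving homotopy invariance \cite{cng}. The
case $B(Y)=1$ appears in \cite{cm5}, and for $\gamma=1$ the identity is akin to
Menichi's Batalin--Vilkovisky relation \cite{me}. Its advantage here is that,
since it is applied to cyclic cocycles only, it needs no correction term. The
double sum $E_D$, which accounts for most of the work in the Cartan formula,
never appears.

\tableofcontents

\section{The Hopf algebras and their periodic classes}\label{S1}

\subsection{$\Hc_1$, $\Hc_{1s}$, $\Hc_{CK}$ and their coverings}\label{S1.1}

As an algebra, $\Hc_1$ is the enveloping algebra of the Lie algebra with basis
$X$, $Y$, $\delta_n$ $(n\ge1)$ and brackets
\[
[Y,X]=X,\quad [Y,\delta_n]=n\delta_n,\quad [X,\delta_n]=\delta_{n+1},\quad
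[\delta_m,\delta_n]=0 .
\]
The Schwarzian quotient $\Hc_{1s}$ is obtained by dividing by the ideal generated
by $\delta_2-\frac12\delta_1^2$. In both cases we put $Z=\delta_1$.

The algebra $\Hc_{CK}$ of \cite{ck} is the enveloping algebra of the Lie algebra
with basis $X$, $Y$, $\delta_T$, where $T$ runs over the rooted trees, and
brackets
\[
[Y,X]=X,\quad [Y,\delta_T]=|T|\,\delta_T,\quad
[X,\delta_T]=\sum\delta_{T'},\quad [\delta_{T_1},\delta_{T_2}]=0 .
\]
Here $|T|$ is the number of vertices, and the trees $T'$ arise by attaching a new
leaf to each vertex of $T$ in turn. We put $Z=\delta_*$, where $*$ is the tree
with one vertex.

In each of these three Hopf algebras $Y$ and $Z$ are primitive,
$\Delta X=X\ot1+1\ot X+Z\ot Y$, and the $\delta_n$, respectively the $\delta_T$,
generate a commutative Hopf subalgebra. An element $h$ has \emph{weight} $|h|=w$
if $[Y,h]=wh$.

\medskip

Let $\Hc$ be one of the three, let $1\le N\le\infty$, and let $G$ be a cyclic
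group of order $N$ with generator $\sigma$. The \emph{cyclic covering}
$\Hc^{\dag|N}$ of \cite{mr} is the algebra $\Hc\ot\Cb[G]$ with the coproduct
\[
\Delta(h\sigma^m)=\sum h_{(1)}\sigma^{m+|h_{(2)}|}\ot h_{(2)}\sigma^m ,
\]
the $h_{(2)}$ being chosen homogeneous. Thus $\Hc^{\dag|1}=\Hc$, with $\sigma=1$,
and $\Hc^{\dag|\infty}$ is the infinite covering $\Hc^\dag$. The modular character
$\delta$ equals $1$ on $Y$ and $\sigma$ and vanishes on the other generators.
The twisted antipode is the antihomomorphism
$S_\delta(h)=\sum\delta(h_{(1)})S(h_{(2)})$. We abbreviate
\[
\nu=\sigma^{-1},\qquad x=\nu X,\qquad z=\nu Z .
\]

\begin{lemma}\label{axioms}
Let $\Hc$ be any of the above Hopf algebras or coverings.
\begin{itemize}
\item[\rm(a)] The group $G=\langle\sigma\rangle$ consists of central group-like
elements, $Y$ is primitive, and
\[
\Delta z=1\ot z+z\ot\nu,\qquad \Delta x=1\ot x+x\ot\nu+z\ot\nu Y .
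\]
\item[\rm(b)] $\Hc$ is the direct sum of its weight spaces $\Hc[w]$,
$w=0,1,2,\dots$. The elements $gY^j$ $(g\in G,\ j\ge0)$ form a basis of
$\Kc:=\Hc[0]$, and $\Hc[1]$ is the free right $\Kc$-module on $x$ and $z$.
\item[\rm(c)] $\delta(Y)=\delta(\sigma)=1$ and $S_\delta^2=\Id$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) restates the definitions. For $\Hc_1$ and $\Hc_{CK}$, part (b) is read off
from a Poincar\'e--Birkhoff--Witt basis in which $Y$ is placed last. Dividing by an
ideal generated in weight $2$ leaves the weights $0$ and $1$ unchanged, and
passing to a covering tensors each weight space with $\Cb[G]$.

For (c), note that $\delta$ and the counit $\epsilon$ kill commutators, and hence
all elements of positive weight. The antipode axiom applied to (a) then gives
\begin{equation}\label{anti1}
S_\delta(Y)=1-Y,\qquad S_\delta(z)=-Z,\qquad S_\delta(x)=ZY-X .
\end{equation}
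Since $S_\delta(zY)=(Y-1)Z=ZY$, it follows that
\begin{equation}\label{anti2}
S_\delta(X)=zY-x,\qquad S_\delta(x-zY)=-X .
\end{equation}
So the algebra map $S_\delta^2$ fixes $X$ and $Y$. The remaining generators lie
in a commutative Hopf subalgebra on which $\delta=\epsilon$, and there
$S_\delta^2=S^2=\Id$.
\end{proof}

From now on $\Hc$ may be any Hopf algebra over $\Cb$, with elements
$X,Y,Z,\sigma$ and a character $\delta$, that satisfies (a), (b) and (c). The
formulae \eqref{anti1} and \eqref{anti2} remain valid. We fix $\gamma\in G$. By
(c), $(\delta,\gamma)$ is a modular pair in involution.

\subsection{The cocyclic module and its two classes}\label{S1.2}

The cocyclic module of Connes and Moscovici \cite[\S 2]{cm3} has
$C^n=\Hc^{\ot n}$, with $C^0=\Cb$. Its Hochschild coboundary and cyclic operator
are given, for $\varphi=h^1\odots h^n$, by
\begin{align*}
b\varphi&=1\ot\varphi+\sum_{i=1}^n(-1)^i\,h^1\odots\Delta h^i\odots h^n
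 +(-1)^{n+1}\varphi\ot\gamma ,\\
\tau\varphi&=S_\delta(h^1)\cdot(h^2\odots h^n\ot\gamma).
\end{align*}
The dot is the diagonal action of $\Hc$ by left multiplication. Put
$\lambda=(-1)^n\tau$ on $C^n$, and call $\varphi$ \emph{cyclic} if
$\lambda\varphi=\varphi$. Let $s:C^{n+1}\to C^n$ apply $\epsilon$ to the last
factor, and set
\begin{equation}\label{B}
B=(1+\lambda+\dots+\lambda^n)\,s\,\bigl(\tau+(-1)^n\bigr):C^{n+1}\to C^n .
\end{equation}
This is Connes' original formula. The variant in \cite[\S 2]{cm3} agrees with it
on normalized cochains, and therefore on cohomology.

We use the following standard facts, valid for every cocyclic module over $\Cb$
(see \cite{Cext,cng} and \cite[Ch.~2]{lo}). The cyclic cohomology $HC^*$ is the
cohomology of the cyclic cochains under $b$. It is tied to the cohomology $HH^*$ of
$(C^*,b)$ by the exact sequence
\begin{equation}\label{SBI}
\cdots\to HH^{n+1}\xrightarrow{\,B\,}HC^{n}\xrightarrow{\,\Per\,}HC^{n+2}
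\xrightarrow{\,I\,}HH^{n+2}\xrightarrow{\,B\,}\cdots ,
\end{equation}
where $I$ is induced by the inclusion. The periodic groups $HP^{\rm ev}$ and
$HP^{\rm odd}$ are the inductive limits of the $HC^n$ under $\Per$.

Both $\Delta$ and $S_\delta$ commute with $\ad Y$, because $Y$ is primitive and
$S_\delta(Y)=1-Y$. Consequently $C$ is the direct sum of the cocyclic submodules
$C[w]$ of total weight $w$. All the cohomology groups split accordingly, and we
denote their summands by $HH^n[w]$, $HC^n[w]$ and $HP^*[w]$.

\medskip

The two classes will be represented by the weight $1$ cochains $z\in C^1$ and
\[
TF=x\ot\nu Y-Y\ot x-zY\ot\nu Y\in C^2 .
\]
That they are cyclic is known \cite{cm5,mr}, and we repeat the check.

\begin{lemma}\label{cyclic}
If $\gamma=\nu$, then $z$ and $TF$ are cyclic.
\end{lemma}

\begin{proof}
By \eqref{anti1}, $\tau z=-Z\nu=-z$. By \eqref{anti1}, \eqref{anti2} and the
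relation $(1-Y)x=-xY$,
\begin{align*}
\tau\bigl((x-zY)\ot\nu Y\bigr)&=-\Delta(x)\,(Y\ot1)
 =-Y\ot x-xY\ot\nu-zY\ot\nu Y,\\
\tau(Y\ot x)&=\Delta(1-Y)\,(x\ot\nu)=-xY\ot\nu-x\ot\nu Y .
\end{align*}
Subtracting the second line from the first gives $\tau(TF)=TF$.
\end{proof}

\section{Hochschild cohomology in weight $1$}\label{S2}

For a graded left $\Hc$-comodule $W$, let $\Omega(W)$ be the cobar complex, with
$\Omega^n(W)=\Hc^{\ot n}\ot W$. Its differential $d$ is given by the formula for
$b$, with the coaction $\rho$ in the last term:
\begin{align*}
d(\varphi\ot u)=1\ot\varphi\ot u&+\sum_{i=1}^n(-1)^i\,
h^1\odots\Delta h^i\odots h^n\ot u\\
&+(-1)^{n+1}\varphi\ot\rho(u).
\end{align*}
We write $\Omega_w(W)$ for the subcomplex of total weight $w$. It is an exact
functor of $W$. For the subcomodule $\Cb\gamma\subset\Hc$, the map
$\varphi\mapsto\varphi\ot\gamma$ identifies $(C[w],b)$ with $\Omega_w(\Cb\gamma)$.

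Take $W=\Hc$, and augment the complex by the unit map $\Cb\to\Hc=\Omega^0(\Hc)$.
The counit axiom gives $sd-ds=(-1)^{n+1}\Id$ on $\Omega^n(\Hc)$, so the augmented
complex is contractible. In particular,
\begin{equation}\label{acyclic}
H^*(\Omega_0(\Hc))=\Cb\cdot1\ \text{ in degree }0,\qquad H^*(\Omega_1(\Hc))=0 .
\end{equation}

\begin{lemma}\label{K}
The cohomology of $\Omega_1(\Kc)$ is concentrated in degree $1$, and has as a
basis the classes of
\[
\alpha=z\ot\nu,\qquad \beta=x\ot\nu+z\ot\nu Y .
\]
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\to\Omega_1(\Kc)\to\Omega_1(\Hc)\to\Omega_1(\Hc/\Kc)\to0 .
\]
By (b), its last term is $\Kc^{\ot n}\ot(x\Kc\oplus z\Kc)$ in degree $n$. By (a),
for $v\in\{x,z\}$ and $a\in\Kc$ we have
\[
\Delta(va)\equiv\sum a_{(1)}\ot va_{(2)}\pmod{\Hc\ot\Kc}.
\]
Multiplying the last factor on the left by $x$ or by $z$ therefore identifies
$\Omega_0(\Hc)\oplus\Omega_0(\Hc)$ with $\Omega_1(\Hc/\Kc)$ as complexes. By
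\eqref{acyclic}, the cohomology of the latter is $\Cb x\oplus\Cb z$, in degree
$0$. Again by \eqref{acyclic}, the middle term is acyclic, so the connecting map
is bijective. It sends $z$ and $x$ to $dz=-\alpha$ and $dx=-\beta$.
\end{proof}

\begin{proposition}\label{hoch}
If $\gamma\neq\nu$, then $HH^*[1]=0$. If $\gamma=\nu$, then $z$ and $TF$ are
Hochschild cocycles, and their classes form a basis of $HH^*[1]$.
\end{proposition}

\begin{proof}
The comodule $\Kc$ is the direct sum of the subcomodules $g\,\Cb[Y]$, $g\in G$,
and both $\alpha$ and $\beta$ lie in $\Omega_1(\nu\,\Cb[Y])$. So this summand
carries all the cohomology found in Lemma~\ref{K}, and the other summands are
acyclic.

Since $\Delta(\gamma p(Y))=(\gamma\ot\gamma)\,p(Y\ot1+1\ot Y)$, the derivative
$D=d/dY$ is a comodule endomorphism of $\gamma\,\Cb[Y]$. It is surjective with
kernel $\Cb\gamma$, which gives the exact sequence
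\[
0\to C[1]\to\Omega_1(\gamma\,\Cb[Y])\xrightarrow{\,D\,}
\Omega_1(\gamma\,\Cb[Y])\to0 .
\]
If $\gamma\ne\nu$, the last two terms are acyclic, and hence so is $C[1]$.

If $\gamma=\nu$, the long exact sequence shows that $HH^n[1]=0$ for $n\ne1,2$,
and leaves
\[
0\to HH^1[1]\to\Cb\alpha\oplus\Cb\beta\xrightarrow{\,D\,}
\Cb\alpha\oplus\Cb\beta\to HH^2[1]\to0 .
\]
Here $D\alpha=0$ and $D\beta=\alpha$. The kernel is spanned by $\alpha=z\ot\nu$,
so $[z]$ is a basis of $HH^1[1]$. The cokernel is spanned by $\beta$, so the image
of $\beta$ under the connecting map is a basis of $HH^2[1]$.

To find this image, write $\beta=D\theta$ with
$\theta=x\ot\nu Y+\frac12\,z\ot\nu Y^2$. From (a),
\begin{align*}
d(x\ot\nu Y)&=x\ot\nu Y\ot\nu-z\ot\nu Y\ot\nu Y,\\
d(\tfrac12\,z\ot\nu Y^2)&=\tfrac12\,z\ot\nu Y^2\ot\nu+z\ot\nu Y\ot\nu Y .
\end{align*}
Thus $d\theta=\theta\ot\nu$, and the image of $\beta$ is the class of $\theta$,
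now regarded as an element of $C^2$. Finally, expanding
$\Delta(xY)=\Delta(x)\Delta(Y)$ gives
\[
b(xY)=-x\ot\nu Y-Y\ot x-zY\ot\nu Y-z\ot\nu Y^2 ,
\]
that is, $TF=2\theta+b(xY)$. Hence $TF$ is a cocycle and its class is a basis of
$HH^2[1]$.
\end{proof}

\section{A contraction formula for cyclic cocycles}\label{S3}

We turn to the other weights. The element $\gamma\in G$ is again arbitrary.

\begin{proposition}\label{contraction}
Let $\varphi\in C^n[w]$, $n\ge1$, be a cyclic cocycle. Then
$\psi=\varphi\ot\gamma Y$ is a Hochschild cocycle of weight $w$, and
\[
B\psi=(-1)^n(1-w)\,\varphi .
\]
\end{proposition}

\begin{proof}
From $\Delta(\gamma Y)=\gamma\ot\gamma Y+\gamma Y\ot\gamma$ we get
$b\psi=b\varphi\ot\gamma Y=0$.

For $1\le i\le n$, let $R_i:C^n\to C^n$ multiply the $i$th factor on the right by
$Y$. Let $R_0$ be the diagonal left action of $S_\delta(Y)=1-Y$. Then
\begin{equation}\label{R}
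\sum_{i=0}^nR_i=(1-w)\Id\ \text{ on }C^n[w],\qquad
\tau R_i=R_{i-1}\tau\quad(1\le i\le n).
\end{equation}
The first identity is the definition of the weight. For $i\ge2$, the second holds
because left and right multiplications commute. For $i=1$, it holds because
$S_\delta(h^1Y)=S_\delta(Y)S_\delta(h^1)$.

We now evaluate \eqref{B} on $\psi$. Since $\epsilon(Y)=0$, we have $s\psi=0$. The
definition of $\tau$ gives
\[
s\tau(h^1\odots h^n\ot\gamma Y)=S_\delta(h^1)\cdot(h^2\odots h^n\ot\gamma Y),
\]
so that $s\tau\psi=R_n\tau\varphi=(-1)^nR_n\varphi$. Using \eqref{R} and
$\lambda\varphi=\varphi$, we obtain
\[
(-1)^nB\psi=\sum_{j=0}^n\lambda^jR_n\varphi
=\sum_{j=0}^nR_{n-j}\lambda^j\varphi=(1-w)\,\varphi .\qedhere
\]
\end{proof}

\begin{corollary}\label{vanish}
$HP^*[w]=0$ for every $w\ne1$.
\end{corollary}

\begin{proof}
For $n\ge1$, the proposition shows that $B:HH^{n+1}[w]\to HC^n[w]$ is surjective.
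By \eqref{SBI}, $\Per$ vanishes on $HC^n[w]$, so the inductive limit is zero.
\end{proof}

\section{Periodic cohomology in codimension $1$}\label{S4}

\subsection{The general statement}

\begin{theorem}\label{main}
Let $\Hc$ satisfy the conditions {\rm(a)--(c)} of Lemma~\ref{axioms}, and let
$\gamma\in G$. If $\gamma\ne\sigma^{-1}$, then $HP^*_{(\delta,\gamma)}(\Hc)=0$. If
$\gamma=\sigma^{-1}$, then both periodic groups are one-dimensional:
\[
HP^{\rm odd}_{(\delta,\gamma)}(\Hc)=\Cb\cdot[z],\qquad
HP^{\rm ev}_{(\delta,\gamma)}(\Hc)=\Cb\cdot[TF].
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{vanish}, only the weight $1$ contributes. By
Proposition~\ref{hoch} and Lemma~\ref{cyclic}, every class in $HH^*[1]$ has a
cyclic representative. So $I$ is surjective, and \eqref{SBI} breaks into the short
exact sequences
\[
0\to HC^{n-2}[1]\xrightarrow{\,\Per\,}HC^n[1]\xrightarrow{\,I\,}HH^n[1]\to0
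\qquad(n\ge0),
\]
where $HC^{-2}=HC^{-1}=0$. If $\gamma\ne\nu$, all the $HC^n[1]$ vanish by
induction. If $\gamma=\nu$, we find that $HC^0[1]=0$, that $[z]$ and $[TF]$ are
bases of $HC^1[1]$ and $HC^2[1]$, and that $\Per:HC^n[1]\to HC^{n+2}[1]$ is
bijective for all $n\ge1$.
\end{proof}

\subsection{The Hopf algebras $\Hc_1$, $\Hc_{1s}$, $\Hc_{CK}$ and their coverings}

By Lemma~\ref{axioms}, the theorem applies to every example of
\S\ref{S1.1}. This yields the results of \cite[\S 4]{mr}, beginning with the case
$\sigma=1$.

\begin{theorem}
Let $\Hc$ be $\Hc_1$ or $\Hc_{1s}$, with $Z=\delta_1$, or $\Hc_{CK}$, with
$Z=\delta_*$. Then both periodic groups are one-dimensional, and
\begin{align*}
HP^{\rm odd}_{(\delta,1)}(\Hc)&=\Cb\cdot[Z],\\
HP^{\rm ev}_{(\delta,1)}(\Hc)&=\Cb\cdot[X\ot Y-Y\ot X-ZY\ot Y].
\end{align*}
\end{theorem}

\begin{theorem}\label{covers}
Let $\Hc$ and $Z$ be as in the preceding theorem, let $1<N\le\infty$, and let
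$k\in\Zb$.

\smallskip\noindent
$1^0$. If $\sigma^k\ne\sigma^{-1}$, then
$HP^*_{(\delta,\sigma^k)}(\Hc^{\dag|N})=0$.

\smallskip\noindent
$2^0$. The group $HP^*_{(\delta,\sigma^{-1})}(\Hc^{\dag|N})$ has a basis
consisting of the odd class $[-\sigma^{-1}Z]$ and the even class
\[
[\sigma^{-1}X\ot\sigma^{-1}Y-Y\ot\sigma^{-1}X-\sigma^{-1}ZY\ot\sigma^{-1}Y].
\]
The projection $\sigma\mapsto1$ induces an isomorphism of this group onto
$HP^*_{(\delta,1)}(\Hc)$.
\end{theorem}

\begin{proof}
Only the last assertion goes beyond Theorem~\ref{main}. The projection is a
Hopf algebra map that carries the pair $(\delta,\sigma^{-1})$ to $(\delta,1)$, so
it induces a map of cocyclic modules. This map sends the basis $[z]$, $[TF]$ for
$\Hc^{\dag|N}$ to the corresponding basis for $\Hc$.
\end{proof}

The hypothesis of $1^0$ is written as $k\ne-1$ in \cite{mr}. For finite $N$ that
condition has to be read modulo $N$, since the modular pair depends only on
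$\sigma^k$.

\begin{thebibliography}{99}

\bibitem{Cext} A.~Connes, Cohomologie cyclique et foncteurs ${\rm Ext}^n$,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 296} (1983), 953--958.

\bibitem{cng} A.~Connes, Non-commutative differential geometry,
\emph{Publ. Math. IH\'ES} {\bf 62} (1985), 41--144.

\bibitem{ck} A.~Connes and D.~Kreimer, Hopf algebras, renormalization and
noncommutative geometry, \emph{Comm. Math. Phys.} {\bf 199} (1998), 203--242.

\bibitem{cm2} A.~Connes and H.~Moscovici, Hopf algebras, cyclic cohomology and
the transverse index theorem, \emph{Comm. Math. Phys.} {\bf 198} (1998),
199--246.

\bibitem{cm3} A.~Connes and H.~Moscovici, Cyclic cohomology and Hopf algebra
symmetry, \emph{Lett. Math. Phys.} {\bf 52} (2000), 1--28; arXiv:math/0002125.

\bibitem{cm5} A.~Connes and H.~Moscovici, Modular Hecke algebras and their Hopf
symmetry, \emph{Mosc. Math. J.} {\bf 4} (2004), 67--109; arXiv:math/0301089.

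\bibitem{go} T.~G.~Goodwillie, Cyclic homology, derivations, and the free
loopspace, \emph{Topology} {\bf 24} (1985), 187--215.

\bibitem{ks} A.~Kaygun and S.~S\"utl\"u, Hopf-cyclic cohomology of quantum
enveloping algebras, \emph{J. Noncommut. Geom.} {\bf 10} (2016), 429--446;
arXiv:1409.4002.

\bibitem{lo} J.-L.~Loday, \emph{Cyclic Homology}, 2nd ed., Grundlehren der
mathematischen Wissenschaften 301, Springer, 1998.

\bibitem{me} L.~Menichi, Batalin--Vilkovisky algebras and cyclic cohomology of
Hopf algebras, \emph{$K$-Theory} {\bf 32} (2004), 231--251; arXiv:math/0311276.

\bibitem{mr} H.~Moscovici and B.~Rangipour, Cyclic cohomology of Hopf algebras of
transverse symmetries in codimension $1$, \emph{Adv. Math.} {\bf 210} (2007),
323--374; arXiv:math/0602020.

\bibitem{ri} G.~S.~Rinehart, Differential forms on general commutative algebras,
\emph{Trans. Amer. Math. Soc.} {\bf 108} (1963), 195--222.

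\end{thebibliography}

\end{document}
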